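\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}

\title[Regularity thresholds for small shell ratios]{Regularity Thresholds for Viscous Katz--Pavlovi\'c Models with Small Shell Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider Leray--Hopf solutions of arbitrary sign of the unforced viscous Katz--Pavlovi\'c model. For geometric shells of ratio $\Lambda$, we prove that the dissipation threshold for regularity tends to the blow-up exponent $1/3$ as $\Lambda\downarrow1$, and that it stays below $1/2$ uniformly in $\Lambda>1$. For $\Lambda\ge2$ it equals $1/3$, and the endpoint is regular. For super-exponential shells $N_0^{b^n}$, we complete the classification of smoothness to all $b>1$.
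\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Katz--Pavlovi\'c model \cite{KP} replaces the Navier--Stokes cascade by a chain of amplitudes, one for each frequency shell. With geometric shells it blows up for dissipation exponents $\alpha<1/3$, whatever the shell ratio, while energy estimates give regularity for $\alpha\ge1/2$. The known regularity theorems between these values need well separated shells. Our main purpose is to treat ratios that are small, or even arbitrarily close to one.

\subsection{The models and functional setting}
For $\nu>0$ and $\alpha\ge0$, the system is
\begin{equation}\label{model}
\dot u_n+\nu N_n^{2\alpha}u_n=N_{n-1}u_{n-1}^2-N_nu_nu_{n+1}\quad(n\ge0),
\end{equation}
with $u_{-1}=0$ and $u(0)=h\in\ell^2$. The shells are \emph{geometric}, $N_n=N_0\Lambda^n$ with $N_0>0$ and $\Lambda>1$, or \emph{super-exponential}, $N_n=N_0^{b^n}$ with $N_0,b>1$. No sign condition is imposed on $h$.

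Write $\|u\|_{H_N^s}^2=\sum N_n^{2s}u_n^2$ and $H_N^\infty=\bigcap_sH_N^s$. A \emph{Leray--Hopf solution} is an $\ell^2$-valued coordinatewise solution on $[0,\infty)$ satisfying
\begin{equation}\label{energy}
\|u(t)\|_{\ell^2}^2+2\nu\int_{t_0}^t\|u\|_{H_N^\alpha}^2\le\|u(t_0)\|_{\ell^2}^2\qquad(t\ge t_0)
\end{equation}
for $t_0=0$ and for almost every $t_0>0$. Galerkin approximation produces one for each $h$; see \cite[Theorem 4.1]{C}. A solution is \emph{smooth} on an interval if every $H_N^s$ norm is bounded on compact subintervals. We call the model \emph{regular} if every Leray--Hopf solution is smooth on $(0,\infty)$, and on $[0,\infty)$ when $h\in H_N^\infty$.

\subsection{Main results}

\begin{theorem}[Geometric shells]\label{thm:geo}
Let $N_n=N_0\Lambda^n$, with any $N_0,\nu>0$.
\begin{enumerate}
\item For every $a>1/3$ there is $\Lambda_a>1$ such that the model is regular whenever $1<\Lambda<\Lambda_a$ and $\alpha\ge a$.
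\item There is an absolute constant $\alpha_*<1/2$ such that the model is regular for all $\Lambda>1$ and $\alpha\ge\alpha_*$.
\item The model is regular whenever $\Lambda\ge2$ and $\alpha\ge1/3$.
\end{enumerate}
\end{theorem}

Let $\alpha_c(\Lambda)$ be the infimum of those $a$ for which the model is regular for all $\alpha>a$ and all $N_0,\nu$. For every $\Lambda>1$ and $0<\alpha<1/3$, sufficiently large non-negative data lose smoothness in finite time \cite[Theorem 5.3]{C}. Hence
\[
\lim_{\Lambda\downarrow1}\alpha_c(\Lambda)=\frac13,\qquad
\sup_{\Lambda>1}\alpha_c(\Lambda)<\frac12,\qquad
\alpha_c(\Lambda)=\frac13\quad(\Lambda\ge2).
\]
The constants $\Lambda_a$ and $\alpha_*$ come from compactness and are not explicit. We do not determine $\alpha_c(\Lambda)$ for a given $\Lambda\in(1,2)$.

\begin{theorem}[Super-exponential shells]\label{thm:sup}
Let $N_n=N_0^{b^n}$ and $q=1/(b+2)$.
\begin{enumerate}
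\item The model is regular if $b<2$ and $\alpha\ge q$, or if $b=2$ and $\alpha>q$.
\item If $b=2$ and $\alpha\le q$, a solution that is smooth on an open interval vanishes there.
\item Let $b>2$ and $s_*=(2b\max\{\alpha,q\}-1)/(b-2)$. A solution bounded in $H_N^s$ on an open interval, with $s>s_*$, vanishes there. If $\alpha\ge q$, every Leray--Hopf solution is locally bounded in $H_N^s$ on $(0,\infty)$ for all $s<s_*$.
\end{enumerate}
\end{theorem}

In the remaining range $b<2$, $\alpha<q$, finite-time blow-up is proved in \cite[Theorem 1.1]{Z}.

\subsection{Previous work}
Cheskidov \cite{C} proved the blow-up result above and obtained global strong solutions for $\alpha\ge1/2$. He also showed that the wavelet model of \cite{KP}, with equal amplitudes within each generation, reduces to $\Lambda=2$. Barbato, Morandin and Romito \cite{BMR} proved smoothness of non-negative solutions for $2/5\le\alpha<1/2$ and $\Lambda^\alpha=2$. Filonov \cite{F} raised the problem of removing both the sign condition and the choice of ratio. He proved, for every $\Lambda$, that the Leray--Hopf solution is unique when $N_n^{1-2\alpha}h_n\to0$. In particular the solutions in Theorem~\ref{thm:geo} are unique for smooth data.

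The closest work is that of Zhang \cite{Z}; see also the account in \cite{CDP}. For non-negative smooth data, he proved global smoothness when
\[
\alpha\ge\frac13,\qquad4\alpha-1>\frac{\log2}{2\log\Lambda}.
\]
This reaches $\alpha=1/3$ for $\Lambda>2^{3/2}$ and allows no $\alpha<1/2$ for $\Lambda\le\sqrt2$. He also found the threshold $1/(b+2)$ for $1<b<2$. His main tool, which we use in Lemma~\ref{lem:easy}, is the decay of $\sum2^{-n}\dot u_n^2$.

\subsection{Proof strategy}
A singularity can be rescaled to a non-negative ancient solution whose tail energy obeys a power law. Parts (1) and (2) of Theorem~\ref{thm:geo} rest on excluding such solutions.

For $\Lambda$ near one, \eqref{model} is a finite-volume scheme for $(w^2)_t=(2w^3)_y$. The scheme is not monotone, but it has an entropy inequality, which is a local form of the relative energy identity of \cite{CFP}. An interaction estimate in the spirit of Tartar \cite{T} bounds $w$ in $L^4$, and from this we deduce that energy cannot concentrate. For convex fluxes one entropy suffices to select the entropy solution \cite{P,DOW}. We adapt the averaging argument of De Lellis, Otto and Westdickenberg \cite{DOW} to show that the energy potential converges to a viscosity solution of a Hamilton--Jacobi equation. A weak Bernstein argument (compare \cite{B}) makes the limit Lipschitz, which contradicts the power law.

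Part (3) uses a weighted Fisher information, equal to $\sum2^{-n}\dot u_n^2/u_n$ when $\Lambda=2$. Its dissipation has no sign shell by shell, but acquires one after telescoping corrections.

\subsection{Organization of the paper}
Section~\ref{sec:pre} reduces regularity to an a priori bound. Section~\ref{sec:anc} introduces the ancient solutions, and Section~\ref{sec:one} treats ratios near one. Section~\ref{sec:fisher} treats $\Lambda\ge2$ and completes the proof of Theorem~\ref{thm:geo}. Section~\ref{sec:sup} proves Theorem~\ref{thm:sup}.

\section{Preliminaries and Regularity Criteria}\label{sec:pre}

Let $q=1/3$ for geometric shells and $q=1/(b+2)$ for super-exponential shells. In this section $\alpha\ge q$ and $u$ is a Leray--Hopf solution. Put
\[
\nu_n=\nu N_n^{2\alpha},\quad a_n=\nu_n+N_nu_{n+1},\quad v_n=N_n^qu_n,\quad\kappa=2(\alpha-q),\quad K=2/\nu.
\]
Since $\dot u_n+a_nu_n\ge0$, a coordinate that is non-negative, or positive, remains so. Call $t_0$ \emph{admissible} if \eqref{energy} holds from $t_0$ and $u(t_0)\in H_N^\alpha$. Almost every time is admissible, and so is $0$ if $h\in H_N^\infty$. Bounds similar to the next one appear in \cite{BM,F}.

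\begin{lemma}[Negative parts]\label{lem:neg}
If $t_0$ is admissible, then $u_n^-(t)^2\le\sum_{k\ge n}u_k(t_0)^2$ for $t\ge t_0$. Moreover, there is $n_*$ with $N_{n_*}\ge1$ such that $a_n(t)\ge\nu_n/2$ for $n\ge n_*$ and $t\ge t_0$.
\end{lemma}

\begin{proof}
Subtracting the energy balance of the shells $k<n$ from \eqref{energy} gives
\[
\sum_{k\ge n}u_k(t)^2\le\sum_{k\ge n}u_k(t_0)^2+2\int_{t_0}^tN_{n-1}u_{n-1}^2u_n .
\]
If $u_n(t)<0$, then $u_n<0$ on $[t_0,t]$, and the first claim follows. Thus $N_nu_{n+1}^-=o(N_nN_{n+1}^{-\alpha})=o(\nu_n)$ uniformly in $t$, because $\alpha\ge q$.
\end{proof}

For $n\ge n_*$ and $t\ge t'\ge t_0$, variation of constants now gives
\begin{equation}\label{duh}
|v_n(t)|\le d\,|v_n(t')|+(1-d)KN_n^{-\kappa}\sup_{[t',t]}v_{n-1}^2,\qquad d=e^{-\nu_n(t-t')/2}.
\end{equation}
Given $t_0\le t_1<t_2$ and a large $m$, let $g_n$ be the supremum of $|v_n|$ on $[t_1+\sum_{m<k\le n}N_k^{-q},\,t_2]$. The total delay tends to zero as $m\to\infty$. By \eqref{duh} and the energy bound,
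\begin{equation}\label{rec}
g_n\le e_n+KN_n^{-\kappa}g_{n-1}^2\quad(n>m),\qquad e_n=O(N_n^{-s})\ \text{for every }s.
\end{equation}
If $u(t_1)\in H_N^\infty$, this also holds without the delays. The first step below combines the tail criterion of \cite{BMR} with waiting times as in \cite{Z}.

\begin{proposition}[Reduction to an $H_N^\alpha$ bound]\label{prop:crit}
Assume that the shells are geometric, or $b<2$, or $b=2$ and $\alpha>q$. Suppose that every Leray--Hopf solution that is smooth on a finite interval $[0,T)$ is bounded in $H_N^\alpha$ there. Then the model is regular.
\end{proposition}

\begin{proof}
Fix an admissible $t_0$ and put $\varepsilon_0=\nu/4$.

\emph{Step 1.} Suppose that $t_1\ge t_0$, $m\ge n_*$, $|v_m|\le\varepsilon_0$ on $[t_1,t_2]$, and $|v_n(t_1)|\le\varepsilon_0$ for $n>m$. We claim that $u$ is smooth on $(t_1,t_2]$, and on $[t_1,t_2]$ if $u(t_1)\in H_N^\infty$.

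By \eqref{duh} and induction, $|v_n|\le\varepsilon_0$ on $[t_1,t_2]$ for all $n\ge m$. So we may increase $m$, and \eqref{rec} gives $g_n\to0$. For geometric shells set $b=3/2$, so that in all cases $N_n\le N_{n-1}^b$ for large $n$. Then \eqref{rec} improves $g_n=O(N_n^{-s})$, $s\ge0$, to $g_n=O(N_n^{-\kappa-2s/b})$. Iteration proves the claim if $\kappa>0$.

If $\kappa=0$, then $b<2$ and we need one positive $s$ to start. Choose $\vartheta\in(0,1)$ with $K\vartheta^{2/b-1}\le1/2$. Take $j$ large, with $g_j\le\vartheta$, $N_j\ge1/\vartheta$, and $e_n\le1/(2N_n)$ for $n>j$. Define $s\in(0,1]$ by $N_j^{-s}=\vartheta$. Induction gives $g_n\le N_n^{-s}$ for $n\ge j$.

\emph{Step 2.} Since $v_n(t_0)\to0$, Step 1 applies on some $[t_0,t_2]$. Let $(t_0,T)$ be the maximal open interval of smoothness, and suppose $T<\infty$. Apply the hypothesis from an admissible $t_1\in(t_0,T)$. By Fatou's lemma, $u$ is bounded in $H_N^\alpha$ on $[t_1,T]$. Hence $|v_n|\le M$ there, and $v_n(T)\to0$.

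We claim that $|v_n|\le\varepsilon_0$ on some $[t',T]$, $t'<T$, for all large $n$. This is clear if $\alpha>q$, so let $\alpha=q$. By \eqref{duh}, the bound $\varepsilon_0$ passes from shell $n-1$ to shell $n$ after a delay $C/\nu_n$. These delays sum over $n>m$ to less than $L/\nu_m$, with $L$ independent of $m$. It therefore suffices to have $|v_m|\le\varepsilon_0$ on $[T-L/\nu_m,T]$ for one large $m$. The negative part of $v_m$ is small by Lemma~\ref{lem:neg}. Since $a_m\le C\nu_m$, its positive part on this interval is at most $e^{CL}|v_m(T)|$, which tends to zero.

Finally, choose a large $m$ with $|v_m(T)|<\varepsilon_0$. Step 1 applies on $[t',T+\delta]$ for some $\delta>0$, contradicting maximality.
\end{proof}

\begin{lemma}\label{lem:easy}
Let $u$ be smooth on $[0,T)$, $T<\infty$. It is bounded in $H_N^\alpha$ there in each of the following cases:
\begin{enumerate}
\item[(a)] $2^n=O(N_n^{2\alpha})$;
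\item[(b)] the shells are geometric and $\sup_{n,\,t<T}N_n^p|u_n(t)|<\infty$ for some $p>1-2\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\mathcal A=\sum2^{-n}\dot u_n^2$. On differentiating \eqref{model}, the cross terms cancel as in \cite[Section 3]{Z}, leaving $\dot{\mathcal A}=-2\sum2^{-n}a_n\dot u_n^2$. The $a_n$ are uniformly bounded below by Lemma~\ref{lem:neg} and the energy bound, so $\mathcal A$ is bounded. Then
$\nu\|u\|_{H_N^\alpha}^2=-\sum u_n\dot u_n\le C\mathcal A^{1/2}\|u\|_{H_N^\alpha}$.

(b) Use \eqref{rec} without delays. We have $g_n=O(N_n^{-s})$ with $s=p-1/3>-\kappa$, and each application of \eqref{rec} doubles $s+\kappa$.
\end{proof}

With $p=0$, this settles geometric shells for $\alpha>1/2$.

\section{Ancient Solutions for Geometric Shells}\label{sec:anc}

In this section and the next, $1/3<\alpha\le1/2$. Set
\[
\mu=\Lambda^{2/3},\qquad y_n=\mu^{-n},\qquad\ell_n=y_n-y_{n+1},\qquad w_n=c_0\ell_n^{-1/2}u_n,
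\]
where $c_0=N_n\ell_n\ell_{n+1}^{1/2}$ does not depend on $n$. Then
\begin{equation}\label{scheme}
\ell_n\dot w_n=w_{n-1}^2-w_nw_{n+1}-\ell_n\nu_nw_n,
\end{equation}
with $\nu_n=\nu_0y_n^{-3\alpha}$. We regard $w$ as the function equal to $w_n$ on the cell $(y_{n+1},y_n)$, and put
\[
E(y,t)=\int_0^yw^2,\qquad\Pi_n=w_n^2w_{n+1}.
\]
For $k\in\mathbb Z$ and $A>0$, the substitution
\begin{equation}\label{scale}
w_n(t)\mapsto Aw_{n+k}(t_*+A\mu^{-k}t)
\end{equation}
preserves \eqref{scheme}. It multiplies $\nu_0$ by $A\mu^{(3\alpha-1)k}$ and replaces $E(y)$ by $A^2\mu^kE(\mu^{-k}y)$.

For $0<\theta<1$, a \emph{$\theta$-extremal solution} is a non-negative solution of \eqref{scheme} for $n\in\mathbb Z$ and $t\le0$ such that
\[
E(y,t)\le y^\theta,\qquad E(1,0)=1,\qquad0\le\nu_0\le\Pi_{-1}(0).
\]
By concavity, the first condition need only be checked at the nodes $y_n$.

\begin{proposition}\label{prop:red}
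If $\theta>3-6\alpha$ and there is no $\theta$-extremal solution, then the model is regular.
\end{proposition}

\begin{proof}
Let $u$ be smooth on $[0,T)$. If the continuous function $\max_ny_n^{-\theta}E(y_n,t)$ is bounded, then Lemma~\ref{lem:easy}(b) applies with $p=\theta/3$. By Proposition~\ref{prop:crit}, it remains to exclude that this function is unbounded.

If it is, let it first reach the large integer $j$ at time $t_j$ and shell $k_j$. The energy bound forces $k_j\to\infty$. Apply \eqref{scale} with $t_*=t_j$, $k=k_j$ and $A^2=\mu^{-(1-\theta)k_j}/j$. The new solutions satisfy $E(y_n,t)\le y_n^\theta$ and $E(1,0)=1$, and their domains exhaust $\mathbb Z\times(-\infty,0]$. The inequality $\partial_tE(1,0)\ge0$ gives $\nu_0\le\Pi_{-1}(0)$. So $\nu_0$, each coordinate, and its derivative are bounded independently of $j$, and a subsequence converges. The bound $E\le y^\theta$ preserves $E(1,0)=1$ in the limit. By Lemma~\ref{lem:neg}, the original negative parts decay faster than any exponential in $n$, so the limit is non-negative. It is thus $\theta$-extremal.
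\end{proof}

\begin{proposition}\label{prop:small}
For each compact set of ratios in $(1,\infty)$ there is $\theta>0$ such that no $\theta$-extremal solution exists for these ratios and $1/3<\alpha\le1/2$.
\end{proposition}

\begin{proof}
Constants depend only on the compact set. Given an extremal solution, $U_n=\ell_n^{1/2}w_n$ solves the equations \eqref{model} with $N_n=\ell_n^{-1}\ell_{n+1}^{-1/2}$ and damping $\nu_n$. Let $\delta^2=\mu^\theta-1\le1$. Then $U_n\le1$ for $n\ge0$, $U_{-1}(0)\le\delta$, and $\nu_n\le CN_n$ for $n\ge-1$. Hence $\dot U_{-1}\ge-CU_{-1}$ and $U_{-1}(t)\le\delta e^{C|t|}$.

Given $S\ge1$, take $\theta$ so small that the inflow $2\int_{-S}^0N_{-1}U_{-1}^2U_0$ is at most $1/2$. The energy balances of the shells $0,\dots,n$ give
\[
E(1,t)\ge\tfrac12\ \text{ on }[-S,0],\qquad\int_{-S}^0(\nu_nU_n^2+N_nU_n^2U_{n+1})\le1\quad(n\ge0).
\]
Integrate the equation for $U_{n+1}$ and use Cauchy--Schwarz:
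\[
N_n\int_{-S}^0U_n^2\le1+\int_{-S}^0(N_{n+1}U_{n+1}U_{n+2}+\nu_{n+1}U_{n+1})\le C(SN_n)^{1/2}.
\]
Dividing by $N_n$ and summing over $n\ge0$ yields $S/2\le C\sqrt S$. This is false for large $S$.
\end{proof}

\section{Shell Ratios Close to One}\label{sec:one}

\begin{theorem}\label{thm:liou}
For each $\theta\in(0,1)$ there is $\mu_0>1$ such that no $\theta$-extremal solution exists when $1<\mu<\mu_0$ and $(3-\theta)/6\le\alpha\le1/2$.
\end{theorem}

Theorem~\ref{thm:geo}(1) follows from this and Proposition~\ref{prop:red}, on choosing $\theta\in(0,1)$ with $\theta>3-6a$.

\subsection{Local estimates}
A \emph{mesh solution} is a non-negative solution of \eqref{scheme} with arbitrary constants $\nu_n\ge0$ and arbitrary nodes satisfying $1\le\ell_n/\ell_{n+1}\le1.1$. This class is invariant under translations. It is also invariant under $w\mapsto R^{1/2}w(Ry,R^{3/2}t)$, which preserves energy and multiplies $\nu_n$ by $R^{3/2}$. For finitely supported weights $g_n(t)$, summation by parts gives the entropy identity
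\begin{equation}\label{mass}
\begin{aligned}
\frac{d}{dt}\sum\ell_nw_ng_n={}&\frac12\sum g_n(w_n-w_{n+1})^2+\sum\ell_nw_n(\dot g_n-\nu_ng_n)\\
&-\sum\bigl(w_n^2+\tfrac12w_{n+1}^2\bigr)(g_n-g_{n+1}).
\end{aligned}
\end{equation}
For a cutoff $\chi$, with $\chi_n=\chi(y_n)$, the local energy balance is
\begin{equation}\label{loc}
\frac{d}{dt}\sum\chi_n\ell_nw_n^2=2\sum(\chi_{n+1}-\chi_n)\Pi_n-2\sum\nu_n\chi_n\ell_nw_n^2.
\end{equation}

\begin{lemma}[Interaction estimate]\label{lem:L4}
Let $J'\Subset J$ be bounded open intervals. Let $w$ be a mesh solution on a time interval $I$, with $|I|\le B$, $\sup_I\int_Jw^2\le B$, and $\nu_n|I|\le B$ on the cells meeting $J$. If these cells are small enough in terms of $J,J'$, then
\[
\int_I\Bigl(\sum_{y_n\in J'}(w_n-w_{n+1})^2+\int_{J'}w^4\Bigr)dt\le C(J,J',B).
\]
\end{lemma}

\begin{proof}
Take smooth cutoffs $0\le\chi,\varphi\le1$ supported in $J$, with $\chi=1$ near $\overline{J'}$, $\varphi=1$ near $\operatorname{supp}\chi$, and $(\chi')^2\le C\chi$. Using $g_n=\varphi_n$ in \eqref{mass} gives
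\begin{equation}\label{prod}
\int_I\sum\varphi_n(w_n-w_{n+1})^2\le C.
\end{equation}
Next use $g_n=\varphi_nG_n$, where $G_n=\sum_{k\ge n}\chi_k\ell_kw_k^2\le B$. We have $g_n-g_{n+1}=\chi_n\ell_nw_n^2+O(\ell_n)$ and
\[
\dot G_{n+1}=2\chi_n\Pi_n+2\sum_{k\ge n}(\chi_{k+1}-\chi_k)\Pi_k-2\sum_{k>n}\nu_k\chi_k\ell_kw_k^2.
\]
Drop the first, non-negative, term on the right of \eqref{mass}. Since $\sum\varphi_n\ell_nw_n\le C$, we obtain
\[
\int_I\sum\chi_nw_n^2\bigl[(2\ell_{n+1}-\tfrac12\ell_n)w_{n+1}^2-\ell_nw_n^2\bigr]\le C+C\int_I\sum|\chi_{n+1}-\chi_n|\Pi_n.
\]
The bracket is at least
\[
\ell_n(1.3w_{n+1}^2-w_n^2)\ge\ell_n\bigl(w_n^2/10-C(w_n-w_{n+1})^2\bigr).
\]
The negative contribution is controlled by \eqref{prod}, because $\ell_nw_n^2\le B$. On the right, $|\chi_{n+1}-\chi_n|\le C\ell_n(\chi_n^{1/2}+\ell_n)$. So each summand is at most $\varepsilon\chi_n\ell_nw_n^4+C_\varepsilon\ell_n(1+w_{n+1}^2)$, and the quartic term is absorbed for small $\varepsilon$.
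\end{proof}

\begin{lemma}[No concentration]\label{lem:conc}
Let $w^j$ satisfy the hypotheses of Lemma~\ref{lem:L4} on $J\times[t_j-1,t_j]$, with $B$ fixed and cell sizes tending to zero. If $z_j\in J'$ and $\delta_j\to0$, then
$\int_{|y-z_j|<\delta_j}w^j(y,t_j)^2\,dy\to0$.
\end{lemma}

\begin{proof}
Suppose these integrals exceed $\eta>0$ along a subsequence. We may assume that $\delta_j$ exceeds the cell sizes. Choose integers $L_j\to\infty$ with $\delta_jL_j^{L_j}\to0$. One of the annuli
\[
\delta_jL_j^i<|y-z_j|<\delta_jL_j^{i+1},\qquad0\le i<L_j,
\]
has energy at most $B/L_j$ at time $t_j$. Rescale around $(z_j,t_j)$ so that its outer radius becomes one.

The new solutions satisfy the hypotheses of Lemma~\ref{lem:L4} uniformly on $(-1,1)\times[-1,0]$. At time $0$ they have energy at least $\eta$ in $|y|<1/L_j$. At the same time, Cauchy--Schwarz gives $\int_{-1}^1w(y,0)\,dy\le CL_j^{-1/2}\to0$.

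Take cutoffs $\chi,\varphi$ supported in $(-1/2,1/2)$, with $\chi=1$ near $0$ and $\varphi=1$ near $\operatorname{supp}\chi$. By \eqref{mass}, \eqref{loc} and the $L^4$ bound,
\[
\sum\varphi_n\ell_nw_n(-s)\le Cs+o(1),\qquad\sum\chi_n\ell_nw_n(-s)^2\ge\eta-Cs^{1/4}.
\]
H\"older's inequality $(\int w^2)^3\le(\int w)^2\int w^4$ now gives
\[
\int_{-1/2}^{1/2}w(y,-s)^4\,dy\ge c\,(s+o(1))^{-2}
\]
for $0<s<s_0$, with $c,s_0>0$ independent of $j$. The integral in $s$ tends to infinity, contradicting Lemma~\ref{lem:L4}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:liou}}
Suppose that $w^j$ are $\theta$-extremal, with $\mu_j\to1$ and exponents $\alpha_j$ in the stated range. We pass to subsequences freely and often omit $j$.

\emph{Step 1: the coefficients $\nu_0^j$ are bounded.} Otherwise, fix $L$ and apply Lemma~\ref{lem:L4} on $I=[-L/\nu_0^j,0]$, with $J'=(1/4,4)$ and $J=(1/8,8)$. Since $|I|\to0$, we get $\int_I\int_{J'}w^3\to0$. Take $\chi$ supported in $J'$ and equal to one on $[1/3,2]$. Then \eqref{loc} gives
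\[
1-2^{-\theta}\le\sum\chi_n\ell_nw_n(0)^2\le Ce^{-cL}+o(1),
\]
which is false for large $L$.

\emph{Step 2: the limiting potential.} Fix $0<\delta<\rho<1$. Apply \eqref{scale} with $t_*=0$, with $k=k_j<0$ such that $\mu_j^{k_j}\to\rho$, and with $A^2=\mu^{-(1-\theta)k}$. This preserves $E\le y^\theta$. It does not increase $\nu_0$, since $3\alpha\ge(3-\theta)/2$. Now
\begin{equation}\label{nontriv}
E^j(\rho,0)\to\rho^\theta.
\end{equation}
Let $\Pi(y,t)$ be piecewise linear in $y$, with value $\Pi_{n-1}$ at $y_n$. Let $\nu(y)=\nu_n$ on the $n$th cell. Define
\[
\Phi_j(y,t)=\int_\delta^yw^2+2\int_{-1}^t\Pi(\delta,\tau)\,d\tau,\qquad F_j(y,t)=-2\int_\delta^y\nu w^2.
\]
Then $\partial_y\Phi_j=w^2$ and $\partial_t\Phi_j=2\Pi+F_j$.

On compact subsets of $(0,\infty)\times(-\infty,0]$, Lemma~\ref{lem:conc} gives equicontinuity in $y$, and Lemma~\ref{lem:L4} bounds $\partial_t\Phi_j$ in $L^{4/3}$. Averaging over short $y$-intervals then gives equicontinuity in $(y,t)$. So $\Phi_j\to\Phi$ locally uniformly. Since $\nu(y)$ converges locally uniformly to a smooth function, integration by parts gives $F_j\to F$ locally uniformly. In $y$, the function $\Phi$ is non-decreasing and $F$ is non-increasing, with $F(\delta,t)=0$.

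On $[\delta,4]\times[-1,0]$ we have
\begin{equation}\label{bdd}
0\le\Phi_j(y,t)\le\int_4^5\Phi_j(y',t)\,dy'\le5+2\int_{-1}^0\!\int_4^5\Pi\le C_1.
\end{equation}
By Step 1 and Lemma~\ref{lem:L4}, $C_1$ is independent of $\rho$ and $\delta$.

\emph{Step 3: the limit is a viscosity solution.} We claim that, for $y>0$ and $t<0$,
\begin{equation}\label{HJ}
\Phi_t=\mathcal H(\Phi_y)+F,\qquad\mathcal H(p)=2p_+^{3/2},
\end{equation}
in the viscosity sense. Let $m_n=1+w_{n-1}+w_n+w_{n+1}$ and $d_n=|w_{n-1}-w_n|+|w_n-w_{n+1}|$. On compact sets, the two lemmas give
\begin{equation}\label{err}
\int\sum\ell_nm_n^3d_n\le\Bigl(\int\sum\ell_nm_n^4\Bigr)^{1/2}\Bigl(\sup_{n,t}\ell_nm_n^2\cdot\int\sum d_n^2\Bigr)^{1/2}\to0.
\end{equation}
Thus neighbouring values of $w$ may be identified in expressions of degree at most four, at a cost $o(1)$.

Let $\zeta$ be smooth and let $\Phi-\zeta$ have a strict local maximum at $Z_0$. By monotonicity, $\zeta_y(Z_0)=M^2$ for some $M\ge0$. Suppose that $(\zeta_t-F)(Z_0)=2V^3$ with $V>M$. Add a constant to $\zeta$ so that the maximum value is a small $\varepsilon>0$. Near $Z_0$ put
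\[
g=(\Phi_j-\zeta)_+^3,\qquad\Gamma=3(\Phi_j-\zeta)_+^2,
\]
and extend both by zero. For large $j$, their supports lie in a neighbourhood that shrinks to $Z_0$ as $\varepsilon\to0$, and $g\le\varepsilon\Gamma$. Integrating $g_t$ and $g_y$ gives
\begin{equation}\label{null}
\iint\Gamma(2w^3+F-\zeta_t)=o(1),\qquad\iint\Gamma(w^2-\zeta_y)=0.
\end{equation}
Now use $g_n=g(y_n,t)$ in \eqref{mass}, integrate in time, and drop the non-negative term. The oscillation of $\Gamma$ on a cell tends to zero uniformly. Together with \eqref{err} and the $L^4$ bound, this yields
\[
\iint\Gamma\bigl[w(2w^3+F-\zeta_t)-\tfrac32w^2(w^2-\zeta_y)\bigr]\le C\varepsilon\iint\Gamma w+o(1).
\]
Add the two relations \eqref{null}, multiplied by $-V$ and by $\frac32(2V^2-M^2)$. Freeze $F,\zeta_t,\zeta_y$ at $Z_0$, and use the identity
\begin{multline*}
(w-V)(2w^3-2V^3)-\tfrac32(w^2-2V^2+M^2)(w^2-M^2)\\
=\tfrac12(w-V)^4+\tfrac32(V^2-M^2)^2.
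\end{multline*}
The right side is at least $c(1+w^4)$. We obtain
\[
c\iint\Gamma(1+w^4)\le c(\varepsilon)\iint\Gamma(1+w^2)+o(1),
\]
where $c(\varepsilon)\to0$ as $\varepsilon\to0$. For small fixed $\varepsilon$ this is impossible, since $\iint\Gamma$ has a positive limit. Hence $\Phi$ is a subsolution.

At a strict local minimum, use $\zeta-\Phi_j$ in place of $\Phi_j-\zeta$. The relations \eqref{null} still hold. Combine them with $2w^3\ge2M^3+3M(w^2-M^2)$, let $j\to\infty$, and then let $\varepsilon\to0$. This gives $(\zeta_t-F)(Z_0)\ge2M^3$ and proves \eqref{HJ}.

\emph{Step 4: a Lipschitz bound.} Put $c=1/(2C_1)$ and
\[
\Theta(y,t)=L\Bigl(\frac1{4-y}+\frac1{1+t}\Bigr),\qquad L\ge6/c.
\]
On the region of \eqref{bdd}, $\Theta\ge L$ and $|\Theta_y|,|\Theta_t|\le\Theta^2/L$. We claim that, for $L$ large in terms of $c$ alone,
\begin{equation}\label{lip}
\Phi(y',t)-\Phi(y,t)\le(y'-y)\Theta(y',t)
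\end{equation}
whenever $\delta<y<y'<4$ and $-1<t<0$. Suppose not. With $\sigma=(y'-y)\Theta(y',t')$, consider
\[
(1+c\sigma)\Phi(y',t')-\Phi(y,t)-\sigma-\frac{\varepsilon}{y-\delta}-\frac{\varepsilon}{|t'|}-\frac{(t-t')^2}{2\varepsilon'}
\]
for $\delta<y\le y'<4$, $-1<t'<0$ and $-1\le t\le0$.

For a small fixed $\varepsilon$, the supremum has a positive lower bound independent of $\varepsilon'$. Where the expression is positive, $c\sigma\le1$ by \eqref{bdd}. For small $\varepsilon'$, uniform continuity of $\Phi$ keeps $y'-y$ bounded away from zero at near-maximal points. So $\Theta$ is bounded at these points and $\sigma$ is bounded below. The maximum is therefore attained in the interior, and $t-t'\to0$ as $\varepsilon'\to0$.

Let $p=(1-c\Phi(y',t'))\Theta\ge\Theta/2$. The supersolution inequality at $(y,t)$ and the subsolution inequality at $(y',t')$ give
\begin{align*}
\frac{t'-t}{\varepsilon'}&\ge\mathcal H(p)+F(y,t),\\
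\frac{t'-t}{\varepsilon'}-\frac{\sigma\Theta}{L}&\le\frac{(1+\sigma/L)^{3/2}}{(1+c\sigma)^{1/2}}\,\mathcal H(p)+(1+c\sigma)F(y',t').
\end{align*}
Here the terms containing $\varepsilon$ have favourable signs and were dropped. Since $F$ is non-positive and non-increasing for $y\ge\delta$, the last term is at most $F(y,t)+o(1)$. Since $c\sigma\le1$ and $\sigma/L\le c\sigma/6$, we have $(1+\sigma/L)^3\le1+0.6c\sigma$. So the factor in front of $\mathcal H(p)$ is at most $1-c\sigma/10$. Subtracting gives
\[
\frac c{10}\mathcal H(\Theta/2)\le\frac\Theta L+o(1).
\]
This is false for large $L$, because $\Theta\ge L$. Hence \eqref{lip} holds.

By continuity, \eqref{lip} and \eqref{nontriv} give
\[
\rho^\theta-\delta^\theta\le\Phi(\rho,0)-\Phi(\delta,0)\le2L\rho.
\]
The constant $L$ is independent of $\rho$ and $\delta$. Taking $\delta=\rho/2$ and $\rho$ small contradicts $\theta<1$.\qed

\section{Weighted Fisher Information and Ratios at Least Two}\label{sec:fisher}

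Let $\Lambda\ge2$ and $\alpha\ge1/3$. By Lemma~\ref{lem:easy}(a), we may assume $\Lambda^{2\alpha}\le2$, that is, $\nu_{n+1}\le2\nu_n$. Put
\[
\gamma=(4\Lambda)^{1/3},\qquad\beta=\Lambda/\gamma\in[1,\Lambda^{2\alpha}],\qquad x_n=N_0\Lambda^{-1}\gamma^{n+2}u_n.
\]
Then
\begin{equation}\label{xeq}
\dot x_n=\beta^n\bigl(x_{n-1}^2-\tfrac14x_nx_{n+1}\bigr)-\nu_nx_n=\beta^nx_{n-1}^2-a_nx_n.
\end{equation}
When $x_n>0$, define
\[
I_n=(4\beta)^{-n}\frac{\dot x_n^2}{x_n}=\mathrm{const}\cdot\beta^n\frac{\dot u_n^2}{N_nu_n}.
\]

\subsection{An algebraic inequality}
The variables $r,s,z$ below will be three consecutive ratios $x_{k+1}/x_k$. Let $\psi(r)=9/2-2r$ and
\[
W(r,s,P)=\begin{cases}
-1/4&\text{if }P\le0\text{ or }s\ge8/5\text{ or }r>9/4,\\
\psi(r)&\text{otherwise, if }s<1,\\
\min\{\psi(r),17/10\}&\text{otherwise, if }s\ge1.
\end{cases}
\]

\begin{lemma}\label{lem:alg}
Let $r,s,z>0$, $\eta\ge0$, $P=r^{-2}-(s+\eta)/4$ and $D=sz/4$. Suppose that $Q\in\mathbb R$ satisfies $Q_+\ge1/s-D-\eta/2$. Put $f=s^2W(s,z,Q)/4$ and
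\[
\mathcal E=\bigl(W(r,s,P)+s+\eta\bigr)P^2-(4-2s)PQ+(1-f)Q^2.
\]
Then $100\,\mathcal E\ge\one_{r>9/4}-16D^4\one_{z>9/4}$.
\end{lemma}

\begin{proof}
Write $W=W(r,s,P)$, $S=s+\eta$, $U=1/s+s/2\ge\sqrt2$ and $f_0=s^2(9-4s)/8$. The hypothesis reads $Q_+\ge U-D-S/2$. For $s\le9/4$ we have $f\le f_0\le27/32$, and $f_0\le5/8$ for $s\le1$. Also $f=-s^2/16$ if $Q\le0$, $z\ge8/5$ or $s>9/4$. Note that $\mathcal E\ge0$ is enough unless
\begin{equation}\label{star}
r>9/4\quad\text{and}\quad D\le\max\{1/2,\,9s/16\}.
\end{equation}

\emph{Case 1: $s\ge8/5$.} Here $(s-\frac12)(1-f)\ge(s-2)^2$. For $s\le9/4$ this follows from $1.1\cdot\frac5{32}>0.16$. For $s>9/4$, $32$ times the difference is $(s-7.5)^2(2s-3)+2.5s+24.75$. Thus $\mathcal E\ge P^2/4$, and $|P|>1/5$ if $r>9/4$. From now on $s<8/5$.

\emph{Case 2: $W=-1/4$ and $Q\le0$.} Let $G=\frac14+(2-s)^2$. Then $\mathcal E\ge(S-G)P^2$ and $S\ge2U-2D$. The right sides of the identities
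\begin{align*}
s(2U-G-\tfrac34-s)&=(2-s)(1-s)^2,\\
s(2U-G-\tfrac{14}9)&=(s-\tfrac34)^2(\tfrac72-s)+\tfrac1{32}+\tfrac s{144},\\
s(U-G+0.3)&=(s-0.54)^2(3.42-s)+0.002728+0.0352s
\end{align*}
are non-negative.

If $S<G$, these give $z>9/4$, $D>7/9$, and $G-S\le d-S/2$ with $d=D+0.3$. Either $P\le0$ and $|P|\le S/4$, or $0<P<1/5$. In both cases $-\mathcal E\le d^3/27$. The required inequality $1+100d^3/27\le16D^4$ holds at $D=7/9$, hence for all larger $D$.

If $S\ge G$, we may assume \eqref{star}. The first two identities give $S-G\ge0.55$. Also $S\ge2\sqrt2-1$ or $S\ge\max\{s,2/s-s/8\}$, so $S\ge4/3$. Therefore $\mathcal E\ge0.55(11/81)^2>1/100$.

\emph{Case 3: $W=-1/4$ and $Q>0$.} First let $r>9/4$ and $S<1$. Then $Q\ge1/S-D$ and $-1/4<P<1/5-S/4$.

If $D\le9/16$, then $Q\ge7/16$. Using $3/(8S)+S>1.22$, we get $\frac38Q-4P_+\ge0.16$. So $\mathcal E\ge0.07-P^2/4>1/100$.

If $D>9/16$, then $z>9/4$, $f<0$ and \eqref{star} fails, so we may assume $\mathcal E<0$. This forces $P>0$ or $S<1/4$, and hence $|P|<1/5$. From $\mathcal E\ge(Q-(2-s)P)^2-\frac{17}4P^2$ we get $\mathcal E\ge-0.17$ and $Q<4.1|P|$. Then $D\ge1/S-Q\ge1.18$, and $16D^4>18$.

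In the rest of Case 3 we have $P\le0$ and $S>1/4$, so all three terms of $\mathcal E$ are non-negative. We may assume \eqref{star} and $S\ge1$. If $S\ge5/4$, then $\mathcal E\ge(\frac5{16}-\frac15)^2>1/100$. If $S<5/4$, then $|P|>0.05$ and $Q\ge U-D-5/8>0.096$. Hence
\[
\mathcal E\ge\tfrac34(0.05)^2+\tfrac32(0.05)(0.096)+\tfrac5{32}(0.096)^2>1/100.
\]

It remains to treat $P>0$ and $r\le9/4$, where $W\ge0$. If $Q\le0$, then $\mathcal E\ge0$ termwise. So let $Q>0$.

\emph{Case 4: $z\ge8/5$.} With $X=Q-(2-s)P$,
\[
\mathcal E\ge X^2+\bigl(W-(1-s)(4-s)\bigr)P^2.
\]
This is non-negative unless $s<1$ and $r>r_1:=\frac14+\frac52s-\frac12s^2$. In that case $\mathcal E\ge X^2-2(r-r_1)r^{-4}$ and $X+D-1\ge U-1-2r^{-2}$. Expansion shows that
\[
32s\bigl((U-1)r_1^2-2-\tfrac3{16}r_1\bigr)=2(1-7s+9s^2-2s^3)^2+\frac s2+s^2\sum_{i=0}^4c_is^i(1-s)^{4-i}
\]
with $(c_i)=(4,27,23,5,1)$. So $(U-1)r_1^2\ge2+3r_1/16$, and
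\[
(U-1)r^2-2\ge\frac{3r_1}{16}+\frac{4(r-r_1)}{r_1}\ge\sqrt{3(r-r_1)}.
\]
Consequently
\[
X^2+2(D-1)_+^2\ge\tfrac23(U-1-2r^{-2})^2\ge2(r-r_1)r^{-4}.
\]
Thus $\mathcal E\ge-2(D-1)_+^2\ge-\frac18D^4\one_{D>1}$. This suffices, since $D>1$ implies $z>4$.

\emph{Case 5: $z<8/5$.} Put $\lambda=Q/P$, $\widetilde P=P+\eta/4$, $V_0=1/s-s/4$ and $\xi=V_0/\widetilde P$. If $0<V\le1/s-D$, then $V\le\lambda P+\eta/2$. Distinguishing whether $V\ge2\widetilde P$, we find
\begin{equation}\label{xi}
V/\widetilde P\le\lambda+\eta/V,\qquad\text{and}\qquad V/\widetilde P\le\lambda\ \text{ if }V\ge2\widetilde P.
\end{equation}
Since $r^{-2}=s/4+V_0/\xi$, Cauchy--Schwarz gives $r^2\le4\vartheta^2/s+(1-\vartheta)^2\xi/V_0$ for every $\vartheta$. Combine this with $2r\le c+r^2/c$. Take $(\vartheta,c)=(s^2/2,\,s+2/5)$ if $s<1$, and $(\vartheta,c)=(s/2,\,3/2)$ if $s\ge1$. The result is $\psi(r)+s\ge A-B\xi$, where
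\[
(A,B)=\begin{cases}\bigl(\frac{41}{10}-s^3/c,\ \ s(1-\frac23s^2)/c\bigr),&s<1,\\[2pt]
\bigl(3+\frac s3,\ \ \frac29s(2-s)\bigr),&s\ge1.\end{cases}
\]
In both ranges $B\le V_0$ and
\begin{equation}\label{disc}
\Delta:=A(1-f_0)-(2-s+B/2)^2\ge0.
\end{equation}
Indeed, for $s<1$ we have $18000c^2\Delta=\sum_{i=0}^7c_i's^i(1-s)^{7-i}$ with
\[
(c_i')=(288,\,576,\,7344,\,55644,\,86271,\,28797,\,727,\,613).
\]
For $s\ge1$,
\[
\frac{72\Delta}{1+s/9}=(s-1.14)^2(100s-55)+0.64s-0.522.
\]
For $s\ge1$, \eqref{disc} implies $(s+1.7)(1-f_0)\ge(2-s)^2$. So $\mathcal E\ge0$ if $s\ge1$ and $W=17/10$, and we may assume $W=\psi(r)$. Four possibilities remain.

(i) If $z<1$, then \eqref{xi} with $V=V_0$ and \eqref{disc} give
\[
\mathcal E/P^2\ge A-(4-2s+B)\lambda+(1-f_0)\lambda^2\ge0.
\]

(ii) Let $z\ge1$ and $s<1$. Then $0\le f\le f_0-s^2/5$. We may assume $\lambda\ge1$, since raising $\lambda$ to $1$ preserves the hypotheses and lowers $\mathcal E$. For $V=1/s-2s/5$ we have $V_0\le(1+s^2/4)V$ and $B(1+s^2/4)\le V$. Hence \eqref{xi} and \eqref{disc} give $\mathcal E/P^2\ge s^2\lambda(\lambda/5-B/4)$. This is non-negative because $B\le5/7$.

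(iii) Let $z,s\ge1$ and $r\le7/4$. Then $W\ge1$, and it suffices that $(s+1)(1-f)\ge(2-s)^2$. On $[1,7/5]$ use $f\le17s^2/40$: the resulting difference is concave and positive at both endpoints. On $[7/5,8/5]$ use $1-f\ge5/32$.

(iv) Let $z,s\ge1$ and $r>7/4$. Then $0<\widetilde P<1/3-s/4$, so $s<4/3$ and $1/s-2s/5\ge6\widetilde P$. By \eqref{xi}, $\lambda\ge6$. Hence $(1-f)\lambda\ge6(1-17s^2/40)\ge4-2s$, and $\mathcal E\ge0$.
\end{proof}

\subsection{The finite-block estimate}

\begin{proposition}\label{prop:fisher}
Let $1\le m<M$. Whenever $x_{m-1},\dots,x_{M+1}>0$,
\[
\frac d{dt}\sum_{n=m}^MI_n\le\dot x_{m-1}^2+\dot x_m^2+\dot x_M^2+\dot x_{M+1}^2+x_M^4+x_{M+1}^4.
\]
\end{proposition}

\begin{proof}
Put $\rho_n=\dot x_n/x_n$, $s_n=x_{n+1}/x_n$ and $\eta_n=4\nu_n/(\beta^nx_n)$. Differentiating \eqref{xeq} gives
\[
\dot I_n=4^{-n}x_{n-1}^2(4\rho_{n-1}\rho_n-\rho_n^2)-4^{-n-1}x_n^2\bigl[(s_n+\eta_n)\rho_n^2+2s_n\rho_n\rho_{n+1}\bigr].
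\]
Let $P_n=\rho_n/(\beta^nx_n)$, $Q_n=\rho_{n+1}/(\beta^nx_n)$ and $\omega_n=4^{-n-1}\beta^{2n}x_n^4$. Shifting the first term, we get
\begin{multline*}
\sum_{n=m}^M\dot I_n\le4^{1-m}\dot x_{m-1}^2+2\cdot4^{-M-1}|\dot x_M\dot x_{M+1}|\\
-\sum_{n=m}^{M-1}\omega_n\bigl[(s_n+\eta_n)P_n^2-(4-2s_n)P_nQ_n+Q_n^2\bigr].
\end{multline*}
By \eqref{xeq},
\[
P_n=s_{n-1}^{-2}-\frac{s_n+\eta_n}4,\qquad Q_n=\beta\Bigl(\frac1{s_n}-\frac{s_ns_{n+1}}4\Bigr)-\frac{\nu_{n+1}}{\nu_n}\,\frac{\eta_n}4.
\]
Since $\beta\ge1$ and $\nu_{n+1}\le2\nu_n$, Lemma~\ref{lem:alg} applies with $(r,s,z)=(s_{n-1},s_n,s_{n+1})$. Set
\[
\Psi_n=4^{-n-1}W(s_{n-1},s_n,P_n)\,\dot x_n^2,\qquad J_n=\tfrac1{100}\,\omega_n\one_{s_{n-1}>9/4}.
\]
The numbers $P_{n+1}$ and $Q_n$ have the same sign, so the $n$th summand above equals $\omega_n\mathcal E-\Psi_n+\Psi_{n+1}$. As $\omega_{n+2}=16\beta^4D^4\omega_n$, the lemma gives $\omega_n\mathcal E\ge J_n-J_{n+2}$. The sum is therefore at least $\Psi_M-\Psi_m-J_M-J_{M+1}$. Finally use $-1/4\le W\le9/2$ and $\beta\le2$.
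\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:geo}}
Let $u$ be smooth on $[0,T)$, $T<\infty$. For part (3) we must bound it in $H_N^\alpha$. Since $u$ may have negative coordinates, we work on a growing block of positive ones.

Let $R\ge2$ be large. Below, $n$ is large in terms of $R$, but the constants in powers $C^n$ do not depend on $R$. By Lemma~\ref{lem:neg}, $|x_n(0)|$ and $\sup_tx_n^-$ are less than $R^{-n}$. Let $\tau_n$ be the first time in $[0,T)$ at which $x_n=R^{-n}$. There $\dot x_n\ge0$, so $x_{n-1}^2\ge cR^{-n}$. Hence
\[
x_{n-1}(\tau_n)>R^{-(n-1)},\qquad\tau_{n-1}<\tau_n.
\]
If some $\tau_n$ does not exist, then $|x_k|\le R^{-k}$ on $[0,T)$ for all $k\ge n$. We are then done, since $N_k^\alpha|u_k|\le C|x_k|$. Otherwise $\tau_n\uparrow T$ by smoothness, and $x_n>0$ on $[\tau_n,T)$.

The energy bound gives $|x_{n-1}|,|\dot x_{n-1}|,a_n\le C_0^n$ for some $C_0\ge2$. For $t\ge T/2$, use variation of constants in \eqref{xeq} on the interval of length $C_0^{-2n}|x_{n-1}(t)|$ ending at $t$. On this interval, $|x_{n-1}|\ge|x_{n-1}(t)|/2$, $a_n\ge0$ and $\int a_n\le1$. This gives
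\begin{equation}\label{back}
|x_{n-1}(t)|^3\le C^n\bigl(|x_n(t)|+R^{-n}\bigr).
\end{equation}
On $[\tau_{M+1},\tau_{M+2}]$ we have $|x_{M+2}|\le R^{-M-2}$. Three uses of \eqref{back}, followed by \eqref{xeq}, bound $x_M,x_{M+1},\dot x_M,\dot x_{M+1}$ there by $C^MR^{-M/27}$. At time $\tau_{n+1}$ we have $x_n>R^{-n}$. So \eqref{back} gives $|\dot x_n|\le C^nx_n^{2/3}$ and $x_n\le C^nR^{-n/3}$, whence $I_n(\tau_{n+1})\le C^nR^{-n/9}$. Fix $R$ so that these bounds decay geometrically, and then fix a large $m$.

For $t\in[\tau_{M+1},\tau_{M+2})$ with $M>m$, put $\mathcal I(t)=\sum_{n=m}^MI_n(t)$. Its derivative is bounded above by Proposition~\ref{prop:fisher}, and its jumps $I_{M+1}(\tau_{M+2})$ are summable. So $\mathcal I$ is bounded. Let $Y=\sum_{n=m}^MN_n^{2\alpha}u_n^2$. The energy balance of the block, Cauchy--Schwarz and $\alpha\ge1/3$ give
\[
\nu Y\le C-\sum_{n=m}^Mu_n\dot u_n\le C+C\mathcal I^{1/2}\Bigl(\sum_{n=m}^MN_nu_n^3\Bigr)^{1/2}\le C+CY^{3/4}.
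\]
Thus $Y$ is bounded. The shells $n<m$ are controlled by the energy, $x_{M+1}$ was bounded above, and $|x_n|\le R^{-n}$ for $n\ge M+2$. Proposition~\ref{prop:crit} now proves part (3).

Part (1) was proved in Section~\ref{sec:one}. For part (2), we may assume $\Lambda_{2/5}<2$. Let $\theta$ be given by Proposition~\ref{prop:small} for $[\Lambda_{2/5},2]$. By Proposition~\ref{prop:red} and parts (1) and (3), any $\alpha_*$ with $\max\{2/5,(3-\theta)/6\}<\alpha_*<1/2$ will do.\qed

\section{Super-Exponential Shells}\label{sec:sup}

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
Part (1) follows from Proposition~\ref{prop:crit} and Lemma~\ref{lem:easy}(a).

For the upper bound in (3), note that $(s_*-q)(1-2/b)=\kappa$. By \eqref{rec}, $Y_n=N_n^{s_*-q}g_n$ satisfies $Y_n\le C+KY_{n-1}^2$. Hence $Y_n\le\exp(C2^n)=N_n^{o(1)}$, since $b>2$. This bounds the $H_N^s$ norms for $s<s_*$.

For the remaining assertions let $\bar\alpha=\max\{\alpha,q\}$, and note that $s_*\ge q$ when $b>2$. Suppose that $u$ is bounded in $H_N^q$ on a bounded open interval $I$, and that $u_k\not\equiv0$ there. Then $|a_n|\le CN_n^{2\bar\alpha}$ on $I$. Choose compact intervals $J_k\subset J_{k+1}\subset\dots\subset I$, with $u_k\not\equiv0$ on $J_k$ and $\operatorname{dist}(J_{n-1},\partial J_n)\ge c2^{-n}$. Put $m_n=\|u_n\|_{L^2(J_n)}$. Test the $n$th equation with a cutoff supported in $J_n$ and equal to one on $J_{n-1}$. This gives
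\[
N_{n-1}m_{n-1}^2\le C(2^n+N_n^{2\bar\alpha})m_n\le CN_n^{2\bar\alpha}m_n.
\]
Let $Z_n=m_n$ in case (2), and $Z_n=N_n^{s_*}m_n$ in case (3). In both cases $Z_n\ge cZ_{n-1}^2$, so $Z_n\ge\exp(-C2^n)$. For $b=2$ the right side is a fixed power of $N_n$, which excludes smoothness. For $b>2$ it is $N_n^{-o(1)}$, which excludes a bound in $H_N^s$ with $s>s_*$.
\end{proof}

\end{document}
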